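\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\setlist[enumerate]{label=\upshape(\alph*)}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mods}{\mathsf{mod}\,}
\newcommand{\Filt}{\mathsf{Filt}\,}
\newcommand{\Fac}{\mathsf{Fac}\,}
\newcommand{\Sub}{\mathsf{Sub}\,}
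\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\con}{\backslash}

\title[Pairwise Compatibility over Gentle and Triangular Algebras]{Pairwise Compatibility for 2-Simple Minded Collections over Gentle and Triangular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra has the pairwise 2-simple minded compatibility property if containment in a 2-simple minded collection can be tested two bricks at a time. Hanson and Igusa decided when this holds for a $\tau$-tilting finite gentle algebra whose quiver has no loops or 2-cycles. We decide it for every gentle algebra, allowing loops, 2-cycles, parallel arrows and infinite representation type. We also decide it for every $\tau$-tilting finite algebra given by an acyclic quiver with arbitrary admissible relations. These results answer two questions of Hanson and Igusa.
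\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper continues the study, begun in \cite{HIa,HIb}, of the algebras whose \emph{2-simple minded collections} are governed by conditions on pairs of bricks. The problem comes from the $\tau$-cluster morphism category. Pairwise compatibility is one of the flag conditions used in \cite{HIa} to show that the classifying space of this category is locally CAT(0). Over an algebraically closed field, the remaining conditions are now known to hold for every algebra \cite{Bor}.

Pairwise compatibility holds for representation finite hereditary algebras \cite{ITa} and for Nakayama-like algebras \cite{HIa,HIb}. The central theorem of Hanson and Igusa \cite[Thm.~4.1]{HIb} concerns $\tau$-tilting finite gentle algebras with no loops or 2-cycles: such an algebra has the property exactly when no vertex has degree larger than two. They show by example that this criterion fails once 2-cycles are allowed, and they ask for the correct one \cite[Question~3]{HIb}. They also ask whether a cycle with a commutativity relation has the property when it is $\tau$-tilting finite \cite[Question~2]{HIb}.

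Further cases have been settled since. Barnard and Hanson \cite{BH} prove the property for $\tau$-tilting finite algebras with at most three simple modules, and disprove it for Dynkin preprojective algebras of larger rank. Igusa and Todorov \cite{ITb} show that a tame hereditary algebra has it exactly when all tubes have rank at most two. Hara and Wemyss \cite{HW} treat the related problem of semibrick pairs of full rank over silting-discrete algebras.

We extend the theorem of Hanson and Igusa in two directions. First, we keep the gentle hypothesis and remove all the others. Second, for acyclic quivers we remove the gentle hypothesis. The $\tau$-tilting finite algebras which are not gentle and have oriented cycles are not classified here.

\subsection*{Notation and Terminology}
Let $K$ be any field and let $\Lambda=KQ/I$, with $I$ admissible, have $n$ vertices. Modules are finite dimensional right modules, and paths compose from left to right. We write $S_x$, $P_x$, $I_x$ for the simple, projective and injective modules at $x$. The symbols $\Fac$, $\Sub$, $\Filt$ have their usual meanings, and ${}^\perp Y=\{M\mid\Hom(M,Y)=0\}$. The algebras
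\[
\Lambda/x=\Lambda/\Lambda e_x\Lambda,\qquad \Lambda\con x=(1-e_x)\Lambda(1-e_x)
\]
are obtained by \emph{deleting} and by \emph{contracting} $x$. Two distinct vertices joined by an arrow are \emph{neighbors}. This defines a simple graph, the \emph{graph} of $\Lambda$. An edge is \emph{multiple} if it carries at least two arrows, and \emph{single} otherwise.

We call $\Lambda$ \emph{pairwise} if a semibrick pair lies in a 2-simple minded collection whenever each of its subsets of size at most two does. For $\tau$-tilting finite algebras this is the property of \cite[Def.~2.11]{HIb}, and for hereditary algebras it is the one studied in \cite{ITb}.

\subsection*{Organization and Main Results}
Section~\ref{sec:background} contains background. In Section~\ref{sec:operations} we study several operations on arbitrary algebras and prove the following reduction.

\begin{mainthm}[Theorem~\ref{thm:node}]
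Let $x$ be a vertex without loops such that every path of length two through $x$ is zero. Then $\Lambda$ is pairwise if and only if the algebra obtained by removing the arrows into $x$ and the algebra obtained by removing the arrows out of $x$ are both pairwise.
\end{mainthm}

Section~\ref{sec:acyclic} treats acyclic quivers. A path, possibly trivial, is \emph{unbranched} if each of its arrows is the only arrow leaving its source and the only arrow entering its target. Let $J$ be the arrow ideal of $KQ$.

\begin{mainthm}[Theorem~\ref{thm:acyclic}]
Let $\Lambda=KQ/I$ be $\tau$-tilting finite with $Q$ acyclic. Then $\Lambda$ is pairwise if and only if $I=\sum_{p\in\mathcal P}JpJ$ for a set $\mathcal P$ of unbranched paths.
\end{mainthm}

In particular the commutative square is not pairwise, so \cite[Question~2]{HIb} has a negative answer.

Sections~\ref{sec:four} and~\ref{sec:gentle} prove our central result. A \emph{node} of a gentle algebra is a vertex with no loop, exactly one incoming arrow and exactly one outgoing arrow, whose product is zero. It is \emph{separating} if these two arrows do not form a 2-cycle. Let $\Lambda^\sharp$ be obtained by splitting every separating node into a sink and a source.

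\begin{mainthm}[Theorem~\ref{thm:gentle}]
A connected gentle algebra $\Lambda$ is pairwise if and only if it has at most three vertices, or every component of $\Lambda^\sharp$ with at least four vertices is one of the following.
\begin{enumerate}
\item A \emph{capped line}. Its quiver arises from a quiver of type $A$ by adding, at each end vertex, either nothing, a loop, or the reverse of the arrow at that vertex. At most one loop is added, and the nodes are exactly the end vertices receiving a reverse arrow.
\item A hereditary algebra of type $\widetilde A_{2,2}$.
\item A \emph{bridge algebra}. This is given by
\[
1\xrightarrow{\ \gamma\ }2\overset{\alpha}{\underset{\beta}{\rightrightarrows}}3\xrightarrow{\ \delta\ }4,\qquad \gamma\beta=\alpha\delta=0,
\]
possibly with a loop of square zero at $1$, at $4$, or at both.
\end{enumerate}
\end{mainthm}

Only (a) can occur if $\Lambda$ is $\tau$-tilting finite. This answers \cite[Question~3]{HIb}.

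\section{Background}\label{sec:background}

\subsection{Semibrick Pairs and 2-Simple Minded Collections}
A \emph{brick} is an object whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of Hom-orthogonal bricks in $\mods\Lambda$. A \emph{semibrick pair} is a set $\X=\Sp\sqcup\Sn[1]$, where $\Sp,\Sn$ are semibricks and $\Hom(\Sp,\Sn)=0=\Ext^1(\Sp,\Sn)$. The modules in $\Sp\cup\Sn$ are its \emph{members}. If $\thick(\X)=\Db(\mods\Lambda)$, then $\X$ is a \emph{2-simple minded collection}, or briefly a \emph{collection}.

A subset of a collection is \emph{completable}. A set is \emph{pairwise completable} if its subsets of size at most two are completable. Vector space duality shows that $\Lambda$ is pairwise if and only if $\Lambda^{\mathrm{op}}$ is. A product of algebras is pairwise if and only if each factor is.

\begin{thm}[\cite{KY,BY,Asa}; see also \cite{Asb}]\label{thm:standard}\
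\begin{enumerate}
\item Collections $\Y=\Sp\sqcup\Sn[1]$ correspond bijectively to functorially finite torsion pairs $(\T,\F)$. Here $\Sp$ and $\Sn$ are the unique semibricks with $\T=\Filt\Fac\Sp$ and $\F=\Filt\Sub\Sn$. The objects of $\Y$ are the simple objects of the heart $\F[1]*\T$, which is the module category of a finite dimensional algebra. Their classes form a basis of $K_0(\mods\Lambda)$.
\item The left mutation of $\Y$ at $S\in\Sp$ is a collection containing $S[1]$, with smaller torsion class. Right mutation at a member of $\Sn$ is the inverse operation.
\item For each $X\in\Y$ there is a two-term complex $P_X$ of projectives with $\Hom(P_X,X)\neq0$ and $\Hom(P_X,X'[i])=0$ for all $X'\in\Y\setminus\{X\}$ and all $i$.
\end{enumerate}
\end{thm}

By (a), $\Sp$ consists of the nonzero $Y\in\T$ such that each nonzero map from a module in $\T$ to $Y$ is surjective with kernel in $\T$. The description of $\Sn$ is dual. In particular,
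\begin{equation}\label{eq:proper}
\text{proper submodules of members of $\Y$ lie in $\F$, and proper quotients lie in $\T$.}
\end{equation}
By (b), $\{M\}$ is completable if and only if $\{M[1]\}$ is. For modules $Y,T$, mutation at $T$ also gives:
\begin{equation}\label{eq:shift}
\text{if $\{Y,T\}$ is completable and $\Ext^1(Y,T)=0$, then $\{Y,T[1]\}$ is completable.}
\end{equation}
A brick $Y$ is \emph{right finite} if $\Filt\Sub Y$ is functorially finite. This is unaffected by deleting vertices outside the support of $Y$.

\begin{lem}\label{lem:wide}
If $|\X|<n$ and the smallest wide subcategory containing the members of $\X$ is $\mods\Lambda$, then $\X$ is not completable.
\end{lem}
\begin{proof}
Otherwise choose a collection $\Y\supset\X$ and $X\in\Y\setminus\X$. The modules $M$ for which $\Hom(-,M)$ inverts the differential of $P_X$ form a proper wide subcategory containing the members of $\X$.
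\end{proof}

We use the mutation criterion of Hanson and Igusa in the following form.

\begin{thm}[{\cite[Thm.~1.4, Prop.~2.5 and its proof, Lem.~2.6, Thm.~2.9]{HIb}}]\label{thm:HI}
Let $\Lambda$ be $\tau$-tilting finite.
\begin{enumerate}
\item Every semibrick is completable.
\item Let $\X$ be a semibrick pair and $S\in\Sp$. For $T\in\Sn$, let $g_T:T\to S_T$ be the minimal left $(\Filt S)$-approximation. Its cone $E$ is a brick with $\Hom(E,E[-1])=0$. If every $g_T$ is injective or surjective, then the left mutation of $\X$ at $S$ is a semibrick pair. It consists of $S[1]$, these cones, and one extension $S_Y\hookrightarrow Y'\twoheadrightarrow Y$ with $S_Y\in\Filt S$ for each $Y\in\Sp\setminus\{S\}$.
\item Suppose a class of semibrick pairs has all its approximations injective or surjective and is closed under left mutation. Then every pair in the class is completable.
\end{enumerate}
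\end{thm}

\subsection{Gentle Algebras}
We record a gentle algebra by its maximal nonzero paths, the permitted threads of \cite{AG}. Write each as a sequence of vertices, called a \emph{word}, and add words of one letter until every vertex occurs exactly twice in total. Arrows are then pairs of consecutive letters, and the nonzero paths of positive length are the \emph{segments} (consecutive subwords) with at least two letters. Every finite family of words in which each letter occurs twice defines a gentle algebra in this way.

Contracting $x$ erases the letter $x$. Deleting $x$ erases it and cuts the words at those places. Duality reverses all words. Once an occurrence of $x$ has been named, $x'$ denotes the other one. We write $x^+$ for a maximal run, $x$ or $xx$, and $[w]$ for the uniserial module of a segment $w$, whose top is the first letter.

We use the description of modules by strings and bands \cite{BR}. For a string module $M$, the top of the first syzygy shows that $\Ext^1(M,S_x)=0$ if and only if $x$ is not an interior sink of the string and neither end can be prolonged by an arrow pointing to $x$. There is a dual criterion for $\Ext^1(S_x,M)=0$.

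\section{Operations Preserving Pairwise Compatibility}\label{sec:operations}

In this section $\Lambda$ need not be gentle or $\tau$-tilting finite.

\subsection{Deletion and Contraction}

\begin{lem}\label{lem:delete}\
\begin{enumerate}
\item A completable set annihilated by an ideal $\mathfrak a$ is completable over $\Lambda/\mathfrak a$.
\item A set which is completable over $\Lambda/x$ lies in a collection for $\Lambda$ not containing $S_x$.
\end{enumerate}
In particular, if $\Lambda$ is pairwise then so is $\Lambda/x$.
\end{lem}
\begin{proof}
(a) If $\T=\Fac M$, then $\T\cap\mods(\Lambda/\mathfrak a)=\Fac(M/M\mathfrak a)$ is functorially finite. The descriptions of $\Sp$ and $\Sn$ above are inherited by the restricted torsion pair.

(b) A functorially finite torsion class $\T$ of $\mods(\Lambda/x)$ is also one of $\mods\Lambda$, with the same $\Sp$. Let $F\in\mods\Lambda$ be torsion-free and let $F_0$ be its largest $\Lambda/x$-submodule. Maps from $\Lambda/x$-modules to $F$ land in $F_0$, and $F/F_0$ is torsion-free. Hence the members of $\Sn$ keep their defining property over $\Lambda$.
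\end{proof}

The next lemma is a two-term form of gluing along a recollement; compare \cite{Zha,SZ,Jin}. Call two distinct objects \emph{orthogonal} if they form a semibrick pair.

\begin{lem}\label{lem:contract}
Let $e=1-e_x$ and $Z\in\{S_x,S_x[1]\}$. Then $X\mapsto Xe$ is a bijection from the objects orthogonal to $Z$ to the bricks and shifted bricks of $\Lambda\con x$. For a set $\X$ of such objects, $\X\cup\{Z\}$ is completable if and only if $\X e$ is. In particular, if $\Lambda$ is pairwise then so is $\Lambda\con x$.
\end{lem}
\begin{proof}
By duality let $Z=S_x$. Let $j_*$ be the right adjoint of $M\mapsto Me$ and let $j_{!*}$ be the intermediate extension. Both are fully faithful. The image of $j_{!*}$ consists of the $Y$ with $\Hom(S_x,Y)=0=\Hom(Y,S_x)$. The image of $j_*$ consists of the $T$ with $\Hom(S_x,T)=0=\Ext^1(S_x,T)$. This gives the bijection.

For such $Y$ and $T$ we have $\Hom(Y,T)=\Hom(Ye,Te)$ and an exact sequence
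\[
0\to\Ext^1(Y,T)\to\Ext^1(Ye,Te)\to\Hom(Y,R^1j_*(Te)).
\]
The last term vanishes because $R^1j_*(Te)\in\Filt S_x$. So semibrick pairs correspond. Finally $\Db(\mods\Lambda)/\thick(S_x)\simeq\Db(\mods e\Lambda e)$ by \cite{Miy}, so $\X\cup\{Z\}$ generates if and only if $\X e$ does.
\end{proof}

Let $\nabla(z)$ be the largest submodule of $I_z$, and $\Delta(z)$ the largest quotient of $P_z$, in which $S_z$ occurs only once. Both are bricks. Put $N_z=\nabla(z)/S_z$.

\begin{lem}\label{lem:nabla}\
\begin{enumerate}
\item Let $\Y=\Sp\sqcup\Sn[1]$ be a collection for $\Lambda/z$ with $\Hom(N_z,\Sn)=0$. Then $\Y\cup\{\nabla(z)[1]\}$ is a collection for $\Lambda$.
\item The sets $\{S_x\}_{x\ne z}\cup\{\nabla(z)[1]\}$ and $\{\Delta(z)\}\cup\{S_x[1]\}_{x\neq z}$ are collections. In particular $\nabla(z)$ is right finite.
\item If $Y$ is a right finite brick over $\Lambda/z$ and $N_z\in\Filt({}^\perp Y\cup\{Y\})$, then $\{Y,\nabla(z)[1]\}$ is completable.
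\end{enumerate}
\end{lem}
\begin{proof}
The socle of $I_z/\nabla(z)$ is a sum of copies of $S_z$. Hence $\Hom(M,\nabla(z))=0=\Ext^1(M,\nabla(z))$ for every $\Lambda/z$-module $M$, and the set in (a) is a semibrick pair. Its thick closure contains every simple module. This proves (a), and (b) is a special case together with its dual.

For (c), take the collection for $\Lambda/z$ with torsion class ${}^\perp Y$ and mutate it to the right at $Y$. The result contains $Y$, and its torsion class contains $N_z$. Now apply (a).
\end{proof}

\subsection{Nodes and Reflections}
Node splitting goes back to Mart\'inez-Villa \cite{MV}. The idea of sorting torsion classes by the simple modules they contain is taken from Aoki's sign decomposition \cite{Aok}.

\begin{thm}\label{thm:node}
Let $x$ be a vertex without loops such that every path of length two through $x$ is zero. Let $\Lambda_+$ and $\Lambda_-$ be obtained by removing the arrows into $x$ and out of $x$, respectively. Then $\Lambda$ is pairwise if and only if $\Lambda_+$ and $\Lambda_-$ are.
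\end{thm}
\begin{proof}
Call a collection \emph{positive} if $S_x\in\T$, that is, if $\Hom(S_x,\Sn)=0$, and \emph{negative} otherwise. We claim that $\Lambda$ and $\Lambda_+$ have the same positive collections.

In any module, the image of an arrow into $x$ lies in the socle. By \eqref{eq:proper}, these arrows vanish on a positive collection for $\Lambda$, which is therefore a collection for $\Lambda_+$ by Lemma~\ref{lem:delete}. Conversely, let $Y$ and $T[1]$ lie in a positive collection for $\Lambda_+$, and let $T\hookrightarrow E\twoheadrightarrow Y$ be exact over $\Lambda$. The arrows into $x$ map $E$ into the socle of $T$, so they act as zero. Hence the sequence splits. Thus the collection is a semibrick pair over $\Lambda$, and it generates all simple modules. This proves the claim. Dually, $\Lambda$ and $\Lambda_-$ have the same negative collections.

A brick supported at $x$ either equals $S_x$ or has $S_x$ as a proper submodule or proper quotient. So all collections containing a given object supported at $x$ have the same sign.

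Under either hypothesis of the theorem, $\Lambda/x=\Lambda_\pm/x$ is pairwise. By Lemma~\ref{lem:delete} we need only consider pairwise completable sets $\X$ containing an object $X$ supported at $x$.

Suppose $\Lambda_\pm$ are pairwise and $\X$ is pairwise completable over $\Lambda$. Say the collections containing $X$ are positive. Each object of $\X$ lies in one of them, so $\X$ is defined over $\Lambda_+$. It is pairwise completable there by Lemma~\ref{lem:delete}, so it lies in a collection for $\Lambda_+$. This collection contains $X$, so it is positive and is a collection for $\Lambda$.

Suppose $\Lambda$ is pairwise and $\X$ is pairwise completable over $\Lambda_+$, where $x$ is a source. If $S_x[1]\in\X$, then $\X$ is completable by Lemma~\ref{lem:contract}, since $\Lambda_+\con x=\Lambda/x$. Otherwise, every collection containing an object of $\X$ supported at $x$ is positive. Then $\X$ is pairwise completable over $\Lambda$, hence completable over $\Lambda$ and over $\Lambda_+$. The case of $\Lambda_-$ is dual.
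\end{proof}

The next proof uses the reflection functors of \cite{BGP}, with a loop allowed as in \cite{GLS}.

\begin{lem}\label{lem:reflect}
Let $x$ have at most one loop $\varepsilon$, and let all other arrows at $x$ end at $x$. Suppose $I$ is generated by $\varepsilon^2$ (if there is a loop) and by relations involving no arrow at $x$. Let $\Lambda'$ be obtained by reversing the arrows at $x$. Then $\Lambda$ is pairwise if and only if $\Lambda'$ is.
\end{lem}
\begin{proof}
The objects orthogonal to $S_x$ vanish at $x$, and $\Lambda\con x=\Lambda/x$. By Lemmas~\ref{lem:delete} and~\ref{lem:contract}, $\Lambda$ is therefore pairwise as soon as every pairwise completable set avoiding $S_x$ is completable. The same lemmas show that a completable set avoiding $S_x$ lies in a collection avoiding $S_x$. The dual statements hold for $\Lambda'$ and $S_x[1]$.

Let $H=e_x\Lambda e_x$, and put $\Phi(M)=\bigoplus M_y\otimes_KH$, summed over the arrows $y\to x$ with $y\ne x$. A $\Lambda$-module is a $\Lambda/x$-module $M$ with an $H$-linear map $\Phi(M)\to M_x$. Since $H\cong\Hom_K(H,K)$, a $\Lambda'$-module is a $\Lambda/x$-module $M$ with an $H$-linear map $M_x\to\Phi(M)$. On complexes, taking the cocone of the first map and the cone of the second gives mutually inverse derived equivalences.

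The first equivalence sends $S_x[1]$ to $S_x$. For a brick other than $S_x$, the map $\Phi(M)\to M_x$ is surjective, so the image is again a module. The dual holds for the inverse. Hence the collections for $\Lambda$ avoiding $S_x$ correspond, object by object, to the collections for $\Lambda'$ avoiding $S_x[1]$.
\end{proof}

We call the passage between $\Lambda$ and $\Lambda'$, in either direction, \emph{reflection} at $x$. We also need a lemma on small rank. For $\tau$-tilting finite algebras, its last assertion is due to Barnard and Hanson \cite{BH}.

\begin{lem}\label{lem:three}
No semibrick pair properly contains a collection. A semibrick pair of size $n$ with a completable subset of size $n-1$ is a collection. Consequently $\Lambda$ is pairwise if $n\le3$.
\end{lem}
\begin{proof}
Let $\X$ lie in a collection $\Y$ with heart $\mathcal H$, and let $\X\sqcup\{E\}$ be a semibrick pair. Let $a\le b$ be the extreme degrees in which $E$ has nonzero $\mathcal H$-cohomology, so $-1\le a\le b\le1$. There are no morphisms of degree $\le0$ between $E$ and $\X$. Hence if $b\ge0$, no object of $\X$ is a quotient of $H^b(E)$. If $a\le0$, no object of $\X$ is a subobject of $H^a(E)$. One of these inequalities holds, so $\X\neq\Y$.

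Now let $\Y=\X\sqcup\{L\}$. If $a\le0\le b$, then $H^b(E)\twoheadrightarrow L\hookrightarrow H^a(E)$ induces a nonzero map $E[b]\to E[a]$. This forces $a=b=0$ and $E\cong L$.

If $a=1$, then $M=E[1]\in\mathcal H$ satisfies $\Hom(M,\X)=0=\Ext^1_{\mathcal H}(M,\X)$. So $M$ remains a brick in the Serre quotient $\mathcal H/\Filt\X$. This quotient has one simple object, so $L$ occurs exactly once in $M$. The case $b=-1$ is dual. In every case $L\in\thick(\X\cup\{E\})$.
\end{proof}

\section{The Classification for Acyclic Quivers}\label{sec:acyclic}

The goal of this section is Theorem B of the introduction.

\begin{thm}\label{thm:acyclic}
Let $\Lambda=KQ/I$ be $\tau$-tilting finite with $Q$ acyclic. Then $\Lambda$ is pairwise if and only if $I=\sum_{p\in\mathcal P}JpJ$ for a set $\mathcal P$ of unbranched paths.
\end{thm}

\begin{proof}[Proof of necessity]
Let $\Lambda$ be pairwise. By Lemma~\ref{lem:contract}, its contractions are pairwise and have finitely many bricks. Contracting to two vertices gives $\dim e_x\Lambda e_y\le1$ for all $x,y$.

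\emph{Claim 1: there is at most one nonzero path between two vertices.} Otherwise, after removing a common initial part, there are nonzero paths from some $x$ to some $z$ beginning with distinct arrows $x\to a$ and $x\to b$. No other nonzero path is parallel to an arrow, so $x,a,b,z$ are distinct, and paths from $x$ to one of $a,b$ through the other are zero. Contract all other vertices. Then $N_z=(a\leftarrow x\to b)$. By Theorem~\ref{thm:HI}(a) and Lemma~\ref{lem:nabla}(c), the set
\[
\{(x\to a),\ (x\to b),\ \nabla(z)[1]\}
\]
is pairwise completable. The map $\nabla(z)\to(x\to a)\oplus(x\to b)$ has kernel $S_z$ and cokernel $S_x$. So the wide closure contains all four simple modules, contradicting Lemma~\ref{lem:wide}.

It follows that $I$ is generated by paths.

\emph{Claim 2: let $f$ be a nontrivial nonzero path from $u$ to $t$, let $\gamma:s\to t$ be an arrow other than its last arrow, and let $h$ be a path from $t$ to $z$. If $fh=0$, then $\gamma h=0$.} Suppose $\gamma h\ne0$. By Claim 1 and acyclicity, $s,t,u,z$ are distinct. Contract all other vertices. By Claim 1, $f$ and $\gamma$ become arrows, and $N_z$ is $(s\to t)$ or $(s\to t)\oplus S_u$. Put $Y=(u\to t)$. Then $\Hom(N_z,Y)=0$, so $\{S_s,Y,\nabla(z)[1]\}$ is pairwise completable by Theorem~\ref{thm:HI}(a) and Lemma~\ref{lem:nabla}. But $\nabla(z)$ maps to $(s\to t\leftarrow u)\in\Filt\{S_s,Y\}$ with cokernel $S_u$. This again contradicts Lemma~\ref{lem:wide}.

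Taking $f$ to be an arrow shows that, for a path $h$, the vanishing of $\gamma h$ does not depend on the arrow $\gamma$ entering the source of $h$. The dual statement also holds. Let $\alpha p\beta$ be a minimal zero path, with $\alpha,\beta$ arrows. Then $JpJ\subseteq I$.

Suppose an arrow $\gamma_0$ of $p$ shares its target with another arrow $\gamma$. Write $\alpha p\beta=fh$ with $f$ ending in $\gamma_0$. Claim 2 gives $\gamma h=0$, so $\gamma_0h=0$, contradicting minimality. Together with the dual argument, this shows that $p$ is unbranched.
\end{proof}

\begin{proof}[Proof of sufficiency]
Fix $p=(t_1\to\cdots\to t_k)$ in $\mathcal P$. A module $M$ gives a representation
\[
M_0\to M_1\to\cdots\to M_k\to M_{k+1},
\]
where $M_i=M_{t_i}$ for $1\le i\le k$, $M_0=\bigoplus_{y\to t_1}M_y$ and $M_{k+1}=\bigoplus_{t_k\to y}M_y$. This is a direct sum of intervals, and $[0,k+1]$ does not occur. Call the intervals $[0,c]$ \emph{left}, the intervals $[b,k+1]$ \emph{right}, and the others \emph{inner}.

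Since $p$ is unbranched, the displayed maps record all arrows at the $t_i$. So an inner interval $[b,c]$ gives a direct summand $L[b,c]$ of $M$. Thus a brick either is some $L[b,c]$, in which case we call it inner, or has only left and right intervals. For $1\le b\le c\le k$, a left interval $[0,c]$ gives a proper submodule $L[b,c]$, and a right interval $[b,k+1]$ gives a proper quotient $L[b,c]$. Since $Q$ is acyclic, modules in $\Filt L[b,c]$ vanish in positions $0$ and $k+1$.

Call a semibrick pair \emph{separated} if, for every $p\in\mathcal P$, no left interval of a member meets a right interval of a member (possibly the same one). By \eqref{eq:proper}, pairwise completable sets are separated. We show that separated pairs satisfy the hypotheses of Theorem~\ref{thm:HI}(c).

Let $\X$ be separated and $S\in\Sp$. Given $p$, let $a$ be the largest position in a left interval of a member, or $a=0$ if there is none. Every member $M$ which is not inner satisfies
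\begin{equation}\label{eq:gap}
M_0\to M_a\text{ is surjective}\quad\text{and}\quad M_{a+1}\to M_{k+1}\text{ is injective}.
\end{equation}
This condition is closed under extensions, and it forces $M_a\to M_{a+1}$ to vanish.

\emph{Claim 3: each approximation $g:T\to S_T$ is injective or surjective.} Let $U,V,C$ be its kernel, image and cokernel. Choose linear splittings $T=U\oplus V$ and $S_T=V\oplus C$ at each vertex. Make $G=U\oplus V\oplus C$ a $KQ$-module by letting arrows act as in $T$ and $S_T$, with no component from $C$ to $U$. Then $T\subseteq G$ and $G/U=S_T$.

We check that $G_0\to G_{k+1}$ vanishes for each $p$. If $S$ is inner, this holds because $G_0=U_0$. If $T$ is inner, it holds because $U_{k+1}=0$. Otherwise $T$ and $S_T$ satisfy \eqref{eq:gap}, so $G_a\to G_{a+1}$ vanishes. Hence $G$ is a $\Lambda$-module. The natural map of complexes $(U\to0)\oplus(T\hookrightarrow G)\to(T\to S_T)$ is a quasi-isomorphism, so the cone of $g$ is $U[1]\oplus C$. As the cone is a brick, $U=0$ or $C=0$.

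\emph{Claim 4: the left mutation $\X'$ of $\X$ at $S$ is separated.} Fix $p$. First, no module $G\in\Filt\Sp$ has a right interval $[b,k+1]$ with $b\le a$. Otherwise $G\twoheadrightarrow L[b,a]\hookrightarrow M$ would be a nonzero, nonsurjective map to a member $M$ of $\X$. This is impossible, since the members of $\Sp$ are simple in $\Filt\Sp$ and $\Hom(\Sp,\Sn)=0$. Every member of $\X'$ is a quotient of a module in $\Filt\Sp$ or a submodule of a member of $\Sn$. So its map from position $a$ to position $k+1$ vanishes, and its right intervals begin after $a$.

Now suppose that members $M',M''$ of $\X'$ have intervals $[0,c]$ and $[b,k+1]$ with $b\le c$. Then $a<b\le c$. The map from position $0$ to position $a+1$ vanishes on the members of $\X$ and on $\Filt S$. So $M'$ is one of the extensions $S_Y\hookrightarrow M'\twoheadrightarrow Y$, and its submodule $L[b,c]$ lies in $S_Y$. We obtain a nonzero, noninjective map $M''\to S_Y$. This is impossible for $M''=S$, which is simple in $\Filt S$. It is also impossible for $M''\neq S$, since $S[1]\in\X'$ gives $\Hom(M'',S)=0$.
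\end{proof}

\section{Examples and Obstructions among Gentle Algebras}\label{sec:four}

\subsection{Pairwise Algebras}
An algebra has \emph{type $A$} if it is the path algebra of a quiver of type $A$. It has \emph{type $C$} if it arises from one of these by adding a loop $\varepsilon$, with $\varepsilon^2=0$, at an end vertex. The following argument extends \cite[Prop.~2.15]{HIb}.

\begin{prop}\label{prop:AC}
Algebras of types $A$ and $C$ are pairwise.
\end{prop}
\begin{proof}
These algebras are representation finite. By Theorem~\ref{thm:HI}, it suffices to show that every approximation $g_T$ is injective or surjective. Suppose its kernel $U$ and cokernel $C$ are both nonzero. Its cone $E$ is indecomposable, so $\Ext^2(C,U)\ne0$. Thus we are in type $C$.

Let $v$ carry the loop and put $H=K[\varepsilon]/(\varepsilon^2)$. A module which is $H$-free at $v$ has projective and injective dimension at most one \cite[Prop.~3.5]{GLS}. So neither $C_v$ nor $U_v$ is free, and $\Ext^1_H(C_v,U_v)\ne0$. Since $\varepsilon^2$ is the only relation, every such extension comes from an extension of $\Lambda$-modules. Hence $\Ext^1(C,U)\ne0$.

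Composition with $E\to C$ and $U[1]\to E$ defines a map $\Ext^1(C,U)\to\End(E)$. It is injective because $\Hom(U[2],U[1])=0=\Hom(E,C[-1])$. Its image acts as zero on cohomology, contradicting that $E$ is a brick.
\end{proof}

\begin{prop}\label{prop:bridge}
Bridge algebras are pairwise.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:three}, it suffices to complete a pairwise completable set $\X$ of size three. Suppose $\delta$ vanishes on all members. Then each member is $S_4$ or a module over $\Lambda/4=\Lambda\con4$. So $\X$ is completable by Lemmas~\ref{lem:delete}, \ref{lem:contract} and~\ref{lem:three}. The same holds if $\gamma$ vanishes on all members.

So let $\gamma$ act nontrivially on a member $M$ and $\delta$ on a member $M'$. Let $(\T,\F)$ belong to a collection containing the corresponding objects. Write $M_\alpha,M_\beta$ for the string modules of $\alpha,\beta$. A nonzero vector in the image of $\gamma$ generates a proper submodule $S_2$ or $M_\alpha$ of $M$. So $S_2$ or $M_\alpha$ lies in $\F$. Dually, $S_3$ or $M_\beta$ lies in $\T$.

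We have $\Hom(M_\beta,S_2)\ne0\ne\Hom(S_3,M_\alpha)$. Moreover, $\T$ restricts to a functorially finite torsion class of the Kronecker algebra, which contains all regular modules or none. The only remaining possibility is $S_2\in\F$ and $S_3\in\T$.

A module on which $\alpha$ is nonzero has $S_3$ as a proper submodule, and one on which $\beta$ is nonzero has $S_2$ as a proper quotient. Hence $\alpha,\beta$ vanish on $M$ and $M'$. So $S_2$ is a proper submodule of $M$, and $S_3$ is a proper quotient of $M'$. By \eqref{eq:proper} and pairwise completability, $\alpha,\beta$ vanish on every member of $\X$.

Thus $\X=\X_{12}\sqcup\X_{34}$, with parts of size at most two supported on $\{1,2\}$ and $\{3,4\}$. Complete them to collections $\Y_{12},\Y_{34}$ for these two subquivers. Let $Y\in\Y_{12}$ be a module and let $T[1]\in\Y_{34}$. Because $M$ and $M'$ are members, $\Hom(Y,S_2)=0=\Hom(S_3,T)$. So $\gamma$ is surjective on $Y$ and $\delta$ is injective on $T$. The relations now force $\alpha=\beta=0$ on any extension of $Y$ by $T$, so $\Ext^1(Y,T)=0$. The other orthogonality conditions hold for reasons of support. Hence $\Y_{12}\cup\Y_{34}$ is a collection containing $\X$.
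\end{proof}

\subsection{Obstructions on Four Vertices}
Consider the maximal nonempty segments avoiding $z$. Such a segment is a \emph{$z$-prefix} if it is followed by $z$, and a \emph{$z$-suffix} if it is preceded by $z$. The module $N_z$ is the direct sum of the $[w]$ over the $z$-prefixes $w$. The triples below are modeled on the one in the proof of \cite[Thm.~4.1]{HIb}. The use of $\nabla(z)$ makes them insensitive to most additional arrows.

\begin{lem}\label{lem:rules}
Let $\Lambda$ be gentle with exactly four vertices $s,t,u,z$, and let $w$ be a $z$-prefix. In each of the following cases $\Lambda$ is not pairwise.
\begin{enumerate}
\item $w$ begins with $s^+t$, and the other occurrence of $t$ is preceded by $u$.
\item $w$ begins with $s^+t^+uu$.
\item $w$ begins with $s^+tu$, there is a second arrow $t\to u$, and no $z$-prefix begins with $t$.
\item $w$ begins with $t$, the other occurrence of $t$ lies in a segment $uts$, there is only one arrow $t\to s$, and no $z$-prefix begins with $s$.
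\item $w=tuu$, the vertex $t$ is a source, there is an arrow $t\to s$, and no $z$-prefix begins with $s$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (a)--(c) we use $\X=\{S_s,Y,\nabla(z)[1]\}$, with the following string modules.
\[
\begin{array}{c|c|c|c}
 & Y & E & C\\ \hline
\text{(a)} & u\to t & s^+\to t\leftarrow u & S_u\\
\text{(b)} & t^+\to u & s^+\to t^+\to u\to u\leftarrow t^+ & [t^+]\\
\text{(c)} & t\to u\leftarrow t & s^+\to t\to u\leftarrow t & S_t
\end{array}
\]
Here $E\in\Filt\{S_s,Y\}$. The given initial segment of $w$ is a quotient of $\nabla(z)$ and a submodule of $E$, and the resulting map has cokernel $C$. So the wide closure of $\X$ contains all simple modules, and $\X$ is not completable by Lemma~\ref{lem:wide}. The pair $\{S_s,\nabla(z)[1]\}$ is completable by Lemma~\ref{lem:nabla}(b). We check the other two pairs.

In (b) and (c), $Y=\nabla(u)$ over both $(\Lambda/z)\con s$ and $(\Lambda/z)/s$. So $\{S_s,Y\}$ is completable by Lemmas~\ref{lem:delete} and~\ref{lem:contract}, and $Y$ is right finite. Every $z$-prefix begins with $s$, except that in (b) with $t^+=t$ one may begin with $t'$. The top of that prefix is killed by the arrow $t\to u$. Thus $\Hom(N_z,Y)=0$, and Lemma~\ref{lem:nabla}(c) applies.

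In (a), $u\to t$ is the only arrow into $t$ in both $(\Lambda/z)\con s$ and $(\Lambda/z)/s$. Over the first algebra $Y=\Delta(u)$, so $\{S_s,Y\}$ is completable. Over the second, $Y=\nabla(t)$ unless $u$ has a loop. In that case the words are $uut$ and $t$, or the single word $tuut$, and the algebra is representation finite. So $Y$ is right finite. No $z$-prefix begins with $t$. If a $z$-prefix $v$ has $\Hom([v],Y)\ne0$, then it begins with $ut$. The kernel of $[v]\twoheadrightarrow Y$ is then zero or begins with $s$ or $u'$, so it lies in ${}^\perp Y$. Again Lemma~\ref{lem:nabla}(c) applies.

In cases (d) and (e) we use $\X=\{Y,S_s[1],\nabla(z)[1]\}$. There is a collection for $\Lambda/z$ with $\Sn=\{S_s\}$, and $\Hom(N_z,S_s)=0$. So $\{S_s[1],\nabla(z)[1]\}$ is completable by Lemma~\ref{lem:nabla}(a).

In (d), let $Y=\Delta(u)$ over $\Lambda/z$. Its arms are $uts^+$ and possibly $u's'$. The pair $\{Y,S_s[1]\}$ is completable by Lemma~\ref{lem:nabla}(b). Over $\Lambda/z$, both $Y$ and $[ts][1]$ are orthogonal to $S_t$, and contracting $t$ turns them into $\Delta(u)$ and $S_s[1]$. So $\{S_t,Y,[ts][1]\}$ is a collection for $\Lambda/z$. The top of $[w]$ is killed by the arrow $t\to s$, and any other $z$-prefix begins with $u$. Thus $\Hom(N_z,[ts])=0$, and $\{Y,\nabla(z)[1]\}$ is completable by Lemma~\ref{lem:nabla}(a). The wide closure of $\X$ contains the quotient $[ut]$ of $Y$ and the image $S_t$ of a map $\nabla(z)\to[ut]$. So it is $\mods\Lambda$.

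In (e), the nontrivial words of $\Lambda/z$ are $tuu$ and $ts^+$. Let $Y=(u\leftarrow t\to s^+)$. It is orthogonal to $S_s[1]$, and contracting $s$ turns it into $\nabla(u)$. So $\{Y,S_s[1]\}$ is completable. The path $ts^+$ acts injectively on every module in $\Filt\Sub Y$. If $s$ has a loop, this excludes the strings and bands containing $t\to s\to s\leftarrow t$, and finitely many indecomposables remain. If $s$ has no loop, $\Lambda/z$ is representation finite. So $Y$ is right finite. Each $z$-prefix begins with $t$, and its top is killed by one of the two arrows out of $t$. Hence $\Hom(N_z,Y)=0$, and Lemma~\ref{lem:nabla}(c) applies. The wide closure of $\X$ contains $[tu]$ and its self-extension $t\to u\to u\leftarrow t$, to which $\nabla(z)$ maps with cokernel $S_t$. So it is $\mods\Lambda$.
\end{proof}

We cite this lemma by its case and the values of $(s,t,u,z)$, for example $\mathrm a(1,2,3,4)$. A star, as in $\mathrm a^*(1,2,3,4)$, denotes the dual statement, in which words are reversed and prefixes become suffixes.

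\begin{prop}\label{prop:neighbors}
In a pairwise gentle algebra, every vertex has at most two neighbors.
\end{prop}
\begin{proof}
Suppose $2$ has neighbors $1,3,4$, and delete all other vertices. Up to relabeling and duality, there are segments $123$ and $2'4$. By $\mathrm a^*(3,2,4,1)$, the run $3^+$ after $2$ does not end a $1$-suffix. So it is followed by $2'$ or by $4'$.

Suppose first that $1\,2\,3^+\,2'\,4$ is a segment. By $\mathrm a(1,2,3,4)$, the run $1^+$ before $2$ must be preceded by $3'$. All occurrences of $2$ and $3$ now lie to the left of $4$. So $2\,3\,2'\,4^+$ is a $1$-suffix, contradicting $\mathrm a^*(4,2,3,1)$.

Hence $1\,2\,3^+\,4'$ is a segment. The $4$-prefixes are $v\,1\,2\,3^+$ and $w\,2'$, where $v$ and $w$ use only the occurrences $1'$ and $3'$. There are three cases.

If $w$ ends with $3'$, then $\mathrm a(1,2,3,4)$ applies.

If $w$ ends with $1'$, then $\mathrm a^*(4,2,3,1)$ applies unless $4$ is followed by $3'$. In that event $2'\,4\,3'$ is a $1$-suffix, and $\mathrm d^*(2,3,4,1)$ applies.

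If $w$ is empty, then $\mathrm d(3,2,1,4)$ applies unless $v$ begins with $3'$. In that event $3'\,1^+\,2\,3\,4'$ is a segment, and the $1$-prefix ending with $3'$ is $3'$ or $2'\,4\,3'$. These are excluded by $\mathrm d(4,3,2,1)$ and $\mathrm a(2,4,3,1)$, respectively.
\end{proof}

\section{The Classification for Gentle Algebras}\label{sec:gentle}

\subsection{Algebras without Nodes}

\begin{thm}\label{thm:nodefree}
A connected gentle algebra with no nodes and at least four vertices is pairwise if and only if it has type $A$ or $C$, is hereditary of type $\widetilde A_{2,2}$, or is a bridge algebra.
\end{thm}

By \cite[Sec.~2]{ITb}, a tame hereditary algebra is pairwise exactly when its tubes have rank at most two. For type $\widetilde A_{p,q}$ this means $p,q\le2$. Together with Propositions~\ref{prop:AC} and~\ref{prop:bridge}, this proves sufficiency.

For the rest of this subsection, let $\Lambda$ be connected, gentle and pairwise, with no nodes and $n\ge4$. By Proposition~\ref{prop:neighbors} its graph is a path or a cycle. Call an edge \emph{internal} if both its endpoints have two neighbors. Whenever we apply Lemma~\ref{lem:rules}, reflect or construct a triple in the next three lemmas, we first delete all vertices other than the four named ones.

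\begin{lem}\label{lem:internal}
Let $1,2,3,4$ be consecutive vertices of the graph, and suppose the edge between $2$ and $3$ is multiple. Up to reversing the numbering, one word ends with $123$ and one word begins with $2'3'4$. In particular, the edge carries two parallel arrows, and each endpoint has exactly one further arrow.
\end{lem}
\begin{proof}
The vertices $2$ and $3$ each meet at least three arrows which are not loops, so they have no loops. Up to reversing the numbering, the maximal segments in the letters $2,3$ are as in one of four cases.

\emph{Case 1: $2323$.} Then $1^+2323$ is a $4$-prefix, contradicting $\mathrm a(1,2,3,4)$.

\emph{Case 2: $23$ and $3'2'$.} By duality assume $123$ is a segment. If it is followed by $4$, the corresponding $4$-prefix is $1^+23$ or $3'2'1^+23$. This contradicts $\mathrm a(1,2,3,4)$ or $\mathrm a(3,2,1,4)$. So $123$ ends a word and $43'2'$ is a segment. By symmetry, $43'2'$ also ends a word. Now $\mathrm d^*(4,3,2,1)$ shows that some $1$-suffix ends with $4$, which forces the segment $1'4'$. By symmetry $4'1'$ is a segment too, which is impossible.

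\emph{Case 3: $232'$ and $3'$.} By duality assume $1232'$ is a segment. By $\mathrm a^*(2,3,4,1)$, the letter $3'$ is not followed by $4$. So a word ends with $43'$. By $\mathrm a(2,3,4,1)$, the letter $2'$ also ends its word. By $\mathrm d^*(1,2,3,4)$, this word does not contain $4$. If it is $11232$, reflection at $1$ turns it into $23211$, and $\mathrm a(2,3,4,1)$ applies. So the word is $1232$. Put
\[
S=[12],\qquad Y=[43],\qquad T=[1232].
\]
We show that $\{S,Y,T[1]\}$ is pairwise completable.

Over the representation finite algebra $\Lambda/4$ we have $T=P_1$ and an exact sequence $[32]\hookrightarrow T\twoheadrightarrow S$. It shows that $\Ext^1(S,S)=0$ and that $\{S,T[1]\}$ is a semibrick pair whose mutation at $S$ is $\{S[1],[32][1]\}$. So this pair is completable.

All of $S,Y,T$ are orthogonal to $S_2[1]$. Contracting $2$ turns them into $S_1,[43],[13]$. The pair $\{S_1,[43]\}$ is completable, since contracting $1$ turns $[43]$ into $\Delta(4)$. The pair $\{[43],[13]\}$ is completable, since both modules are orthogonal to $S_3[1]$ and contracting $3$ makes them simple. So $\{S,Y\}$ and $\{Y,T\}$ are completable. The syzygy of $Y$ is zero or is the module of a segment beginning with $4$ or $1'$. It has no nonzero map to $T$, so $\Ext^1(Y,T)=0$. By \eqref{eq:shift}, $\{Y,T[1]\}$ is completable.

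The nonzero map $[32]\to Y$ has kernel $S_2$ and cokernel $S_4$. So the wide closure of the triple is the whole module category, contradicting Lemma~\ref{lem:wide}.

\emph{Case 4: $23$ and $2'3'$.} Suppose $1234$ is a segment. Then $\mathrm c(1,2,3,4)$ applies unless a word begins with $2'3'4'$, in which case $\mathrm c^*(4,3,2,1)$ applies. So neither of the two segments extends on both sides. One is preceded by $1$ and one is followed by $4$, which gives the assertion.
\end{proof}

\begin{lem}\label{lem:parallel}
If $\Lambda$ has parallel arrows, then it is a bridge algebra.
\end{lem}
\begin{proof}
Suppose not, and let $\alpha,\beta:2\to3$ be parallel. We first show that, up to duality, there are consecutive vertices $0,1,2,3$ such that the edge between $1$ and $2$ is single and $123$ is a segment.

If the parallel arrows lie on an internal edge, use the notation of Lemma~\ref{lem:internal}. Since $\Lambda$ is not a bridge algebra, $1$ or $4$ has a second neighbor. By duality we may assume that $1$ does, and we call this neighbor $0$ (possibly $0=4$). If the edge is not internal, we may assume that $3$ has only one neighbor. Then the edge between $1$ and $2$ is internal, and it is single by Lemma~\ref{lem:internal}. Its arrow ends at $2$, since two arrows already leave $2$.

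Say $123$ uses $\alpha$. The other segment $2'3'$ begins a word or is preceded by $3$. The module $M_\alpha=[23]$ is not completable over $\Lambda\con0\con1$. Indeed, it is regular over the Kronecker quotient, so Lemma~\ref{lem:delete}(a) applies. Let $v$ be the maximal segment in the letters $0,1$ which precedes $23$.

\emph{Case 1: $v$ contains $0$.} Put $T=[v23]$. Then $T[1]$ is orthogonal to $S_0$ and $S_1$. The triple $\{S_0,S_1,T[1]\}$ is not completable, since contracting $0$ and $1$ turns $T$ into $M_\alpha$. Contracting only $0$ turns $T[1]$ into $[1^+23][1]$, which is orthogonal to $S_2[1]$. Contracting $2$ then gives $[1^+3][1]=\nabla(3)[1]$. So $\{S_0,T[1]\}$ is completable. The same argument with $0$ and $1$ exchanged applies to $\{S_1,T[1]\}$. The triple is thus pairwise completable, a contradiction.

\emph{Case 2: $v$ does not contain $0$.} Since $0$ and $1$ are neighbors, $v=1$ and $123$ begins a word. Since $1$ is not a node, $1'0$ is a segment. There is no arrow $0\to1$. Otherwise $0\,1'\,0$ would be a segment, its edge would not be internal by Lemma~\ref{lem:internal}, and $0$ would be a node. If $0$ and $3$ are not neighbors, reflection at $0$ leads to the configuration of Case 1.

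Otherwise the words are $123$, $230$ and $10$. Put $Y=[10]$ and $T=[123]$. Both $Y$ and $T[1]$ are orthogonal to $S_0[1]$, and contracting $0$ turns them into $S_1$ and $T[1]$. As in Case 1, each of these is completable, but the pair is not. So $\{Y,T[1],S_0[1]\}$ is not completable, although its two pairs containing $S_0[1]$ are.

Both $Y$ and $T$ are orthogonal to $S_2$, and they give a semibrick of the representation finite algebra $\Lambda\con2$. So $\{Y,T\}$ is completable. The sequence $M_\alpha\hookrightarrow P_1\twoheadrightarrow Y$ gives $\Ext^1(Y,T)=0$. By \eqref{eq:shift}, the third pair $\{Y,T[1]\}$ is completable, a contradiction.
\end{proof}

\begin{lem}\label{lem:loops}
If $\Lambda$ has no parallel arrows, then all edges are single and no vertex with two neighbors has a loop.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:internal}, internal edges are single. Suppose $1,2,3,4$ are consecutive, $1$ has only one neighbor, and there is a 2-cycle between $1$ and $2$. Since $1$ is not a node, $2\,1^+\,2'$ is a segment. By duality, a word begins with $2\,1^+\,2'\,3$. If this word contains $4$, then $\mathrm d(3,2,1,4)$ applies, because a $4$-prefix beginning with $3$ would give parallel arrows.

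So the word ends with this $3$. Since $3$ is not a node, $43'$ is a segment. There is no arrow $3\to4$, as that edge would then not be internal and $4$ would be a node. Reflection at $4$ gives the word $2\,1^+\,2'\,3\,4^+$, and $\mathrm d(3,2,1,4)$ applies again. Hence all edges are single.

A loop at a vertex $u$ with two neighbors gives a segment $tuuz$ with $t\neq z$. By duality assume $t$ has a second neighbor $s$. Suppose the arrow between them is $s\to t$. Since $t$ is not a node, $s^+t^+uu$ is a $z$-prefix, contradicting Lemma~\ref{lem:rules}(b). Suppose it is $t\to s$. Then $t$ is a source. No $z$-prefix begins with $s$, since otherwise $s$ would be a node. This contradicts Lemma~\ref{lem:rules}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodefree}]
By Lemmas~\ref{lem:parallel} and~\ref{lem:loops}, we may assume that all edges are single and that loops occur only at the ends of a path. As there are no nodes, the only relations are squares of loops. If the graph is a cycle, then $\Lambda$ has type $\widetilde A_{p,q}$ with $p+q\ge4$, so $p=q=2$. It remains to exclude a path with a loop at each end.

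After reflections the path is linearly oriented. After contractions the only nontrivial word is $112344$. Put $M=[112344]$. The semibrick $\{S_2,S_3,M\}$ is not completable: contracting $2$ and $3$ gives a module of dimension vector $(2,2)$, which lies in no basis of $K_0$. Contracting only $2$ gives $[11344]$, which is orthogonal to $S_4[1]$, and contracting $4$ then gives $[113]=\nabla(3)$. So $\{S_2,M\}$ is completable, and similarly so is $\{S_3,M\}$. Hence this algebra is not pairwise.
\end{proof}

\subsection{The General Case}
We can now prove Theorem C of the introduction.

\begin{thm}\label{thm:gentle}
A connected gentle algebra $\Lambda$ is pairwise if and only if $n\le3$, or every component of $\Lambda^\sharp$ with at least four vertices is a capped line, a hereditary algebra of type $\widetilde A_{2,2}$, or a bridge algebra.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:three} we may assume $n\ge4$. Let $\sigma$ select one of the two copies of each separating node, and let $\Lambda_\sigma$ be obtained from $\Lambda^\sharp$ by deleting the other copies. By repeated use of Theorem~\ref{thm:node}, $\Lambda$ is pairwise if and only if every $\Lambda_\sigma$ is.

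Capped lines are pairwise. Indeed, apply Theorem~\ref{thm:node} first at the ends lying on 2-cycles, and then at any nodes this creates. This leaves products of algebras of types $A$ and $C$. So if the components of $\Lambda^\sharp$ are as stated, then $\Lambda^\sharp$ is pairwise. Hence so are all $\Lambda_\sigma$, and so is $\Lambda$.

\emph{Claim: a connected pairwise gentle algebra $\Gamma$ with at least four vertices and no separating node is on the list.} By Theorem~\ref{thm:nodefree} we may assume $\Gamma$ has a node. Each node has just one neighbor, so the graph is a path and the nodes are at its ends. At each node remove one of the two arrows in such a way that its neighbor $y$ does not become a node. Either choice works if $y$ has two further arrows. Otherwise we make $y$ a source or a sink.

The result is pairwise by Theorem~\ref{thm:node}, and it is connected and has no nodes. It is not a bridge algebra, since restoring an arrow would then give three arrows into or out of one vertex. So it has type $A$ or $C$, and $\Gamma$ is a capped line. This proves the claim.

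Now let $\Lambda$ be pairwise and let $\Gamma$ be a component of $\Lambda^\sharp$ with at least four vertices. If $\Gamma$ contains at most one copy of each separating node, it is a component of some $\Lambda_\sigma$, and the claim applies.

Otherwise a node lies on a cycle of the graph of $\Lambda$. By Proposition~\ref{prop:neighbors} this cycle is the whole graph. There is no other node, since it would disconnect the two copies. So the graph of $\Gamma$ is a path $v_0,\dots,v_n$ whose ends are the two copies. The claim applies to $\Gamma/v_0$ and to $\Gamma/v_n$. If one were a bridge algebra, the other would have parallel arrows on an end edge, which does not occur on the list. So both are capped lines. Since $n\ge4$ and each of $v_0,v_n$ meets only one arrow, $\Gamma$ has no loops or multiple edges. Hence it has type $A$.
\end{proof}

\begin{cor}
A connected $\tau$-tilting finite gentle algebra is pairwise if and only if $n\le3$ or every component of $\Lambda^\sharp$ with at least four vertices is a capped line.
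\end{cor}
\begin{proof}
A component of either other kind gives $\Lambda$ a tame hereditary quotient, and hence infinitely many bricks.
\end{proof}

\begin{rem}
Without loops and 2-cycles, the corollary reduces to the degree criterion of \cite[Thm.~4.1]{HIb}. In general the property is not determined by the quiver. Take $1\to2\to3\to4$ with a loop at $3$. The algebra with nontrivial words $12$ and $2334$ is pairwise, whereas the algebra with nontrivial word $12334$ is not.
\end{rem}

\section*{Future Work}

In both classifications, every failure of pairwise compatibility is detected on four vertices after deletions, contractions and reflections. We do not know whether this is a general phenomenon.

\begin{ques}
Let $\Lambda$ be $\tau$-tilting finite and not pairwise. Is there always a Serre quotient of a wide subcategory of $\mods\Lambda$ which has four simple objects and is not pairwise?
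\end{ques}

\begin{thebibliography}{BGP73}

\bibitem[Aok22]{Aok} T.~Aoki, \emph{Classifying torsion classes for algebras with radical square zero via sign decomposition}, J. Algebra \textbf{610} (2022).

\bibitem[Asa20]{Asa} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020), no.~16, 4993--5054.

\bibitem[Asa26]{Asb} S.~Asai, \emph{Mutations of simple-minded collections revisited}, arXiv:2606.15537.

\bibitem[AG08]{AG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra \textbf{212} (2008).

\bibitem[BH22]{BH} E.~Barnard and E.~J. Hanson, \emph{Pairwise compatibility for 2-simple minded collections II: preprojective algebras and semibrick pairs of full rank}, Ann. Comb. \textbf{26} (2022); arXiv:2010.08645.

\bibitem[BGP73]{BGP} I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973).

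\bibitem[B{\o}r26]{Bor} E.~D. B{\o}rve, \emph{Picture groups and green sequences from the perspective of Ringel--Hall algebras}, arXiv:2608.29960.

\bibitem[BY13]{BY} T.~Br\"ustle and D.~Yang, \emph{Ordered exchange graphs}, Advances in Representation Theory of Algebras, Eur. Math. Soc., 2013.

\bibitem[BR87]{BR} M.~C.~R. Butler and C.~M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem[GLS17]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017).

\bibitem[HI21a]{HIa} E.~J. Hanson and K.~Igusa, \emph{$\tau$-cluster morphism categories and picture groups}, Comm. Algebra \textbf{49} (2021); arXiv:1809.08989.

\bibitem[HI21b]{HIb} E.~J. Hanson and K.~Igusa, \emph{Pairwise compatibility for 2-simple minded collections}, J. Pure Appl. Algebra \textbf{225} (2021), no.~6; arXiv:1904.03166.

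\bibitem[HW22]{HW} W.~Hara and M.~Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem[IT17]{ITa} K.~Igusa and G.~Todorov, \emph{Signed exceptional sequences and the cluster morphism category}, arXiv:1706.02041.

\bibitem[IT22]{ITb} K.~Igusa and G.~Todorov, \emph{Which cluster morphism categories are CAT(0)}, arXiv:2203.16679.

\bibitem[Jin23]{Jin} H.~Jin, \emph{Reductions of triangulated categories and simple-minded collections}, J. Lond. Math. Soc. \textbf{107} (2023).

\bibitem[KY14]{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[MV80]{MV} R.~Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980.

\bibitem[Miy91]{Miy} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991).

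\bibitem[SZ22]{SZ} Yongliang Sun and Yaohua Zhang, \emph{Gluing simple-minded collections in triangulated categories}, arXiv:2210.04419.

\bibitem[Zha19]{Zha} Yingying Zhang, \emph{A construction of support $\tau$-tilting modules over $\tau$-tilting finite algebras}, arXiv:1908.02245.

\end{thebibliography}

\end{document}
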